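\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mb}{\mathcal{M}_b}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Stability and existence for quasilinear Kolmogorov equations with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p>1$, and let $\mu$ be a bounded measure on $[0,\infty)\times\R^d\times\R^d$. Our model problem is the kinetic $p$-Laplace equation
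\[
u_t+v\cdot\nabla_yu-\dv_v(|\nabla_vu|^{p-2}\nabla_vu)=\mu,\qquad u=0\ \text{ for }t<0.
\]
We prove a \textit{stability theorem} for renormalized solutions. We deduce that every $\mu$ admits a solution which is both renormalized and distributional if and only if
\[
2-\frac{2}{2d+1}<p<2+\frac1d .
\]
In this range we obtain the optimal integrability of $u$ and $\nabla_vu$, and a self-similar fundamental solution. Stability, existence and the estimates hold for monotone operators with measurable coefficients, and for Kolmogorov drifts of any step.
\end{abstract}

\section{Introduction}

Let $\R^N=\R^{d_0}\times\dots\times\R^{d_\kappa}$ with $\kappa\ge1$, and $Z=\R\times\R^N$. We write $x=(x^0,\dots,x^\kappa)$ and $z=(t,x)$. Given $d_j\times d_{j-1}$ matrices $B_j$ of rank $d_j$, we set
\[
Y=\partial_t+\sum_{j=1}^{\kappa}(B_jx^{j-1})\cdot\nabla_{x^j}=\partial_t+Bx\cdot\nabla_x,\qquad D=\sum_{j=1}^\kappa j\,d_j .
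\]
The symbols $\nabla$, $\dv$ and $\Delta$ without index \textit{act on the variable $x^0$ only}. Let $\Mb$ be the space of bounded Radon measures on $Z$ carried by $\{t\ge0\}$, with the total variation norm $\|\cdot\|$. We consider the problem
\begin{equation}\label{pb}
\left\{\begin{array}{ll}
Yu-\dv A(z,\nabla u)=\mu&\text{in }Z,\\
u=0&\text{for }t<0,
\end{array}\right.
\end{equation}
where $\mu\in\Mb$. The restriction of $\mu$ to $\{t=0\}$ is the initial datum. Here $p>1$, and $A:Z\times\R^{d_0}\to\R^{d_0}$ is a Carath\'eodory function satisfying, for some $\Lambda_1,\Lambda_2>0$,
\begin{gather}
A(z,\xi)\cdot\xi\ge\Lambda_1|\xi|^p,\qquad |A(z,\xi)|\le\Lambda_2|\xi|^{p-1},\label{c1}\\
(A(z,\xi)-A(z,\eta))\cdot(\xi-\eta)>0\qquad\text{for }\xi\ne\eta.\label{c2}
\end{gather}
The main example is the kinetic one: $x=(v,y)$, $Y=\partial_t+v\cdot\nabla_y$, $N=2d$ and $D=d$.\medskip

For elliptic and parabolic equations of $p$-Laplace type, existence with measure data goes back to \cite{BG}, and the $L^1$ theory of the elliptic problem is due to \cite{B6}. Renormalized solutions for general measures, and their stability, were obtained in \cite{DMOP}. In the parabolic case, diffuse measures are treated in \cite{DPP,PPP} and general measures in \cite{Pe,PP}; the stability theorem is proved in \cite{BN}.\medskip

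For problem (\ref{pb}), most of the known results concern $p=2$. Linear equations with measurable coefficients have a De Giorgi--Moser theory, see \cite{PaPo,GIMV,AR}. For nonlinear operators with $p=2$, finite energy solutions are studied in \cite{GN}, and gradient potential estimates are proved in \cite{KLN}. The study of weak solutions of kinetic equations with $p$-growth is recent, see \cite{DNZ}. For a diffusion of porous medium type, a fundamental solution is constructed in \cite{BCD}. To our knowledge, when $p\ne2$ it was not known whether (\ref{pb}) can be solved with a measure datum, even for a Dirac mass and the model operator.

Two tools of the parabolic theory are missing. No Sobolev inequality is available at fixed time, because $\nabla u$ gives no control in the variables $x^1,\dots,x^\kappa$. And the Landes regularization, if performed along the flow of $Y$, does not preserve the condition $\nabla u\in L^p$. The answer also differs from the parabolic one, since \textit{there is an upper critical exponent}. The relevant range is
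\begin{equation}\label{range}
\frac{2N}{N+1}<p<2+\frac1D ,
\end{equation}
and the critical integrability exponents are
\begin{equation}\label{crit}
p_c=1+\frac{p+N(p-2)}{N+pD},\qquad m_c=\frac{p\,p_c}{p_c+1}=p-\frac{N+pD}{N+2D+1}.
\end{equation}
The two inequalities in (\ref{range}) mean respectively that $p_c>1$ and $m_c>p-1$. For $D=0$, (\ref{crit}) reduces to the usual parabolic exponents.\medskip

We use a capacity modelled on those of \cite{DPP,Pe}. For $\varphi\in C_c^\infty(Z)$ let
\[
[\varphi]=\|\nabla\varphi\|_p+\inf\left\{\|\Phi\|_{p'}+\|\varphi_0\|_1:\ Y\varphi=\dv\Phi+\varphi_0\right\}.
\]
Let $\cD=\{\varphi\in C_c^\infty(Z):0\le\varphi\le1\}$. The capacity of a compact set $K$ is the infimum of $[\varphi]$ over the $\varphi\in\cD$ equal to $1$ on $K$. A measure is \textit{diffuse} if it charges no compact set of zero capacity. It is \textit{singular} if it is carried by a countable union of such sets. Choosing such a union of maximal $|\mu|$-measure, we get a unique decomposition
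\[
\mu=\mu_0+\mu_s,\qquad \mu_0\text{ diffuse},\quad\mu_s\text{ singular}.
\]
For $\alpha\in\Mb$ we set
\[
\omega_\alpha(s)=\sup\Big\{\int\varphi\,d|\alpha|:\ \varphi\in\cD,\ [\varphi]\le s\Big\}.
\]
In analogy with \cite{PPP}, a bounded sequence $\{\alpha_n\}$ is called \textit{equidiffuse} if $\sup_n\omega_{\alpha_n}(s)\to0$ as $s\to0$. Convergence of measures against $C_c(Z)$ is called \textit{vague}. It is called \textit{strict} if the norms also converge to the norm of the limit; the positive and negative parts then converge narrowly.

Renormalized solutions are defined in Section \ref{s2}, together with a mollifier $J_\eps$ adapted to $Y$; we agree that $J_0$ is the identity. Our main result is proved in Section \ref{s3}.

\begin{theorem}\label{sta}
Let $A$ satisfy (\ref{c1}), (\ref{c2}), and let $\mu=\mu_0+\mu_s\in\Mb$. Assume either (\ref{range}), or $p>1$ and $\mu_s=0$. Let
\[
\mu_n=\alpha_n+\sigma_n,\qquad\alpha_n,\sigma_n\in\Mb,
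\]
where $\{\alpha_n\}$ is equidiffuse and converges vaguely to $\mu_0$, and $\{\sigma_n\}$ converges strictly to $\mu_s$. Let $u_n$ be a renormalized solution of (\ref{pb}) with datum $\mu_n$.

(i) Up to a subsequence, $u_n\to u$ and $\nabla u_n\to\nabla u$ a.e.\ in $Z$, where $u$ is a renormalized solution with datum $\mu$.

(ii) Suppose that (\ref{range}) holds and $\alpha_n=J_{\eps_n}\mu_0+g_n$, where $\eps_n\ge0$, $\eps_n\to0$, and $g_n\to0$ weakly in $L^1(Z)$. Then, along this subsequence, $\nabla T_k(u_n)\to\nabla T_k(u)$ strongly in $L^p_{loc}(Z)$ for every $k>0$.
\end{theorem}

In Section \ref{s4} we approximate an arbitrary measure by smooth functions, and obtain existence.

\begin{corollary}\label{ex}
Assume (\ref{c1}), (\ref{c2}), (\ref{range}). For every $\mu\in\Mb$, problem (\ref{pb}) has a renormalized solution. Any such solution satisfies $u\in L^{p_c,\infty}(Z)$ and $|\nabla u|\in L^{m_c,\infty}(Z)$, and solves (\ref{pb}) in the sense of distributions.
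\end{corollary}

The same section contains two uniqueness results.

\begin{proposition}\label{uni}
(i) For any $p>1$ and any diffuse $\mu\in\Mb$, there is exactly one renormalized solution. The solutions $u,\tilde u$ with diffuse data $\mu,\tilde\mu$ satisfy, for a.e.\ $t>0$,
\begin{equation}\label{contr}
\|(u-\tilde u)^+(t)\|_{L^1(\R^N)}\le(\mu-\tilde\mu)^+([0,t]\times\R^N).
\end{equation}

(ii) Let $p=2$, and let $A(z,\cdot)$ be Lipschitz and strongly monotone, uniformly in $z$. Then the renormalized solution is unique for every $\mu\in\Mb$.
\end{proposition}

Section \ref{s5} deals with the Dirac mass $\delta_0$ at the origin of $Z$. It shows that the range (\ref{range}) and the exponents (\ref{crit}) are optimal for every operator.

\begin{theorem}\label{dirac}
Assume (\ref{c1}), (\ref{c2}), and let $\mu=\delta_0$.

(i) If $1<p\le2N/(N+1)$, there is no renormalized solution. If $p\ge2+1/D$, there is no renormalized solution with $|\nabla u|^{p-1}\in L^1_{loc}(Z)$.

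(ii) Under (\ref{range}), every renormalized solution satisfies $u\notin L^{p_c}_{loc}(Z)$ and $|\nabla u|\notin L^{m_c}_{loc}(Z)$.

(iii) Under (\ref{range}), if $A(z,\xi)=|\xi|^{p-2}\xi$, there is a renormalized solution of the form
\[
u(t,x)=t^{-a}\,U\Big(\frac{x^0}{t^{b}},\frac{x^1}{t^{1+b}},\dots,\frac{x^\kappa}{t^{\kappa+b}}\Big),\qquad t>0,
\]
where $U\ge0$, $\int U=1$, and
\[
a=\frac{N+pD}{p+N(p-2)},\qquad b=\frac{1-D(p-2)}{p+N(p-2)}.
\]
\end{theorem}

We leave open the uniqueness for singular data when $p\ne2$.

\section{Renormalized solutions of the Kolmogorov problem}\label{s2}

\subsection{Notations and definition}

Integrals and norms without a domain are taken over $Z$. We set $Z_t=(-\infty,t]\times\R^N$ and $T_k(s)=\max\{-k,\min\{s,k\}\}$, and we write $A(\xi)$ for $A(z,\xi)$. We fix a smooth function $H:\R\to[0,1]$, equal to $0$ on $[-1/2,1/2]$ and to $1$ outside $(-1,1)$.

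For $\tau,r>0$, the dilation
\[
\delta_{\tau,r}(t,x)=(\tau t,\ rx^0,\ \tau rx^1,\dots,\tau^\kappa rx^\kappa)
\]
has Jacobian $r^N\tau^{D+1}$, and
\[
Y(u\circ\delta_{\tau,r})=\tau\,(Yu)\circ\delta_{\tau,r},\qquad\nabla(u\circ\delta_{\tau,r})=r\,(\nabla u)\circ\delta_{\tau,r}.
\]
We fix $\zeta\in\cD$ equal to $1$ near the origin, and set $\zeta_R=\zeta\circ\delta_{R,R}^{-1}$. Then $|Y\zeta_R|+|\nabla\zeta_R|\le C/R$, and $\zeta_R=1$ on any given compact set for large $R$.

Let
\[
X=\left\{u\in L^\infty(Z)\cap L^\infty(\R;L^1(\R^N)):\ \nabla u\in L^p(Z),\ u=0\text{ for }t<0\right\}.
\]
For $u\in X$ we consider the distribution
\[
\cP u=Yu-\dv A(\nabla u).
\]
If $u$ is finite a.e.\ and all $T_k(u)$ lie in $X$, its gradient is defined as in \cite{B6} by $\nabla T_k(u)=\mathbf 1_{\{|u|<k\}}\nabla u$. The next definition is adapted from the parabolic formulations of \cite{PPP,PP}.

\begin{definition}\label{def}
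A measurable function $u$, finite a.e., is a \textbf{renormalized solution} of (\ref{pb}) if $T_k(u)\in X$ and $\cP T_k(u)\in\Mb$ for every $k>0$, and
\begin{equation}\label{ren}
\lambda_k:=\cP T_k(u)-\mu_0\ \text{ converges strictly to }\mu_s\text{ as }k\to\infty.
\end{equation}
\end{definition}

Remark \ref{class} relates this definition to the usual renormalized equation. We first collect some properties of the capacity.

\begin{lemma}\label{cap}
(i) If $\varphi_j\in\cD$ and $[\varphi_j]\to0$, then $\sup_t\|\varphi_j(t)\|_{L^2(\R^N)}\to0$, and $[\chi\varphi_j]\to0$ for any $\chi\in\cD$.

(ii) If $\alpha$ is diffuse, then $\omega_\alpha(s)\to0$ as $s\to0$.

(iii) If $\sigma$ is singular, there exist $\psi_j\in\cD$ with $[\psi_j]\to0$ and $\int(1-\psi_j)\,d|\sigma|\to0$.
\end{lemma}

\begin{proof}
Let $Y\varphi=\dv\Phi+\varphi_0$. Then
\begin{align}
Y(\chi\varphi)&=\dv(\chi\Phi)-\Phi\cdot\nabla\chi+\chi\varphi_0+\varphi Y\chi,\label{prod}\\
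YH(\varphi)&=\dv(H'(\varphi)\Phi)-H''(\varphi)\Phi\cdot\nabla\varphi+H'(\varphi)\varphi_0.\label{comp}
\end{align}
In particular $[H(\varphi)]\le C([\varphi]+[\varphi]^2)$.

(i) For $\varphi\in\cD$, multiply $Y\varphi=\dv\Phi+\varphi_0$ by $\varphi$ and integrate over $Z_t$. Since $B$ has zero trace, we get $\frac12\|\varphi(t)\|_{L^2}^2\le[\varphi]^2+[\varphi]$. Hence $\varphi_j\to0$ in $L^q_{loc}(Z)$ for every finite $q$, and (\ref{prod}) gives the second assertion.

(ii) Otherwise there are $\delta>0$ and $\varphi_j\in\cD$ with $[\varphi_j]\le2^{-j}$ and $|\alpha|(\{\varphi_j>\delta\})\ge\delta$. The set $\limsup_j\{\varphi_j>\delta\}$ then contains a compact set $K$ with $|\alpha|(K)>0$. For each $i$, there is $i'$ such that the open sets $\{\varphi_j>\delta\}$, $i\le j\le i'$, cover $K$. The functions $H(\delta^{-1}\sum_{j=i}^{i'}\varphi_j)$ show that $K$ has zero capacity, a contradiction.

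(iii) Composing sums with $H$ again, we see that a finite union of compact sets of zero capacity has zero capacity. Such unions exhaust $|\sigma|$.
\end{proof}

By (i), integrable sources and integrable initial data are diffuse. By (i) and the Dunford--Pettis theorem, a weakly convergent sequence in $L^1(Z)$ is equidiffuse.

\subsection{Invariant regularization}

For $w=(s,y)\in Z$, let $L_w(t,x)=(t+s,x+e^{tB}y)$. These are the translations of the group attached to $Y$, see \cite{LP}. They preserve the Lebesgue measure and commute with both $Y$ and $\nabla$. Hence they preserve $[\cdot]$.

Let $\{\rho_\eps\}$ be nonnegative mollifiers on $Z$, supported in $\{s<0\}$. We set
\[
J_\eps u(t,x)=\int u(L_w(t,x))\rho_\eps(w)\,dw=\int\rho_\eps\big(t'-t,e^{-tB}(x'-x)\big)u(t',x')\,dt'dx' .
\]
The last formula also defines $J_\eps$ on measures, and we often write $u^\eps$ for $J_\eps u$. The following properties are immediate.

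The function $J_\eps u$ is smooth, and $J_\eps$ commutes with $Y$ and $\nabla$. The operator $J_\eps$ is positive and maps $X$ into itself. It is a contraction on $L^q(Z)$, on $L^\infty(\R;L^1(\R^N))$ and on $\Mb$. As $\eps\to0$, it tends to the identity strongly on $L^q(Z)$ for $q<\infty$, and $J_\eps\nu\to\nu$ strictly. Finally,
\begin{equation}\label{inv}
\omega_{J_\eps\nu}\le\omega_\nu,\qquad\int_{Z_t}(J_\eps\nu)^+\le\nu^+(Z_t).
\end{equation}

Any $w\in X$ can be approximated by test functions, boundedly and a.e., with convergence of the gradients in $L^p(Z)$. Indeed, one cuts off in time, multiplies by $\zeta_R$, and applies $J_\eps$. Therefore
\begin{equation}\label{pair}
\Big|\int wY\varphi\Big|\le\big(\|w\|_\infty+\|\nabla w\|_p\big)[\varphi]\qquad\forall w\in X,\ \varphi\in C_c^\infty(Z).
\end{equation}

\begin{lemma}\label{chain}
Let $u\in X$ satisfy $Yu=\dv F+\nu$, with $F\in L^{p'}(Z)$ and $\nu\in\Mb$. For $S\in C^2(\R)$, the measures $S'(u^\eps)\nu^\eps$ have a vague limit $\nu_S$, and
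\begin{equation}\label{ch}
YS(u)=\dv(S'(u)F)-S''(u)F\cdot\nabla u+\nu_S .
\end{equation}
Suppose moreover that $F\cdot\nabla u\ge0$. If $S$ is convex and $S(0)=S'(0)=0$, then
\begin{equation}\label{ch2}
\int S''(u)F\cdot\nabla u\le\liminf_{\eps\to0}\int|S'(u^\eps)|\,|\nu^\eps| .
\end{equation}
Also, for a.e.\ $t$ and every $k>0$,
\begin{equation}\label{kato}
\|u^\pm(t)\|_{L^1(\R^N)}\le\nu^\pm(Z_t),\qquad\int_{\{|u|<k\}}F\cdot\nabla u\le k\|\nu\|.
\end{equation}
\end{lemma}

\begin{proof}
We have $Yu^\eps=\dv F^\eps+\nu^\eps$ pointwise. So (\ref{ch}) holds for $u^\eps$ and $F^\eps$, with $S'(u^\eps)\nu^\eps$ as last term. This term is bounded in $L^1(Z)$, and all the others converge as distributions. This proves (\ref{ch}).

Let $S(0)=S'(0)=0$. Then $S(u^\eps)\in L^1(Z_t)$ and $S'(u^\eps)\in L^p(Z_t)$. We multiply the identity for $u^\eps$ by $\zeta_R$, integrate over $Z_t$, and let $R\to\infty$:
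\[
\int_{\R^N}S(u^\eps(t))+\int_{Z_t}S''(u^\eps)F^\eps\cdot\nabla u^\eps=\int_{Z_t}S'(u^\eps)\nu^\eps .
\]
Letting $\eps\to0$ and then $t\to\infty$ gives (\ref{ch2}). For (\ref{kato}), we let $\eps\to0$ using (\ref{inv}), and then let $S'$ tend to $\mathbf 1_{(0,\infty)}$, to $-\mathbf 1_{(-\infty,0)}$, or to $T_k$.
\end{proof}

By (\ref{c2}), the estimates (\ref{kato}) apply to $u-\tilde u$ whenever $u,\tilde u\in X$ and $\cP u,\cP\tilde u\in\Mb$. Taking $\tilde u=0$, we see that if $\|\cP u\|\le M$, then
\begin{equation}\label{basic}
\|u\|_{L^\infty(\R;L^1)}\le M,\qquad\int|\nabla T_k(u)|^p+\int|A(\nabla T_k(u))|^{p'}\le CMk .
\end{equation}

\subsection{Estimates and compactness}

We first show that a diffuse measure puts little mass where $u$ is large. The parabolic counterpart of this fact is due to \cite{PPP}.

\begin{lemma}\label{trunc}
Let $u\in X$ with $\|\cP u\|\le M$. There are numbers $c_k$, depending only on $k$, $M$ and the structure constants, such that $c_k\to0$ as $k\to\infty$ and
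\begin{equation}\label{lev}
\limsup_{\eps\to0}\limsup_{R\to\infty}\,[\zeta_RH(u^\eps/k)]<c_k .
\end{equation}
Consequently, for any $\alpha\in\Mb$,
\begin{equation}\label{lev2}
\limsup_{\eps\to0}\int_{\{|u^\eps|\ge k\}}|\alpha^\eps|\le\omega_\alpha(c_k).
\end{equation}
Moreover $\cP T_k(u)\in\Mb$, and for any splitting $\cP u=\alpha+\sigma$,
\begin{equation}\label{tr}
\|\cP T_k(u)-\alpha\|\le\|\sigma\|+2\omega_\alpha(c_k).
\end{equation}
In particular $\|\cP T_k(u)\|\le M$.
\end{lemma}

\begin{proof}
Set $F=A(\nabla u)$ and $\varphi=H(u^\eps/k)$. By (\ref{comp}), $Y\varphi=\dv\Phi+\varphi_0$ with $\Phi=k^{-1}H'(u^\eps/k)F^\eps$. By (\ref{basic}),
\[
\limsup_{\eps\to0}\big(\|\nabla\varphi\|_p+\|\Phi\|_{p'}+\|\varphi_0\|_1\big)\le\frac Ck\big((Mk)^{1/p}+(Mk)^{1/p'}+M\big).
\]
Both $\varphi$ and $\Phi$ vanish outside $\{|u^\eps|>k/2\}$. This set meets the support of $\zeta_R$ in measure at most $CRM/k$. Hence $\|\varphi Y\zeta_R\|_1\le CM/k$, while $\|\varphi\nabla\zeta_R\|_p$ and $\|\Phi\cdot\nabla\zeta_R\|_1$ are $O(R^{-1/p'})$. With (\ref{prod}) this gives (\ref{lev}). Then (\ref{lev2}) follows from (\ref{inv}).

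Let $S\in C^2(\R)$ be odd and concave on $[0,\infty)$, with $S'=1$ on $[0,k]$ and $S'=0$ on $[k+h,\infty)$. Set $\theta=1-S'$. We apply (\ref{ch2}) to the convex function with derivative $\theta(s)\operatorname{sign}s$:
\[
\int|S''(u)|F\cdot\nabla u\le\liminf_{\eps\to0}\int\theta(u^\eps)(|\alpha^\eps|+|\sigma^\eps|).
\]
With $\nu=\cP u$, the definition of $\nu_S$ gives
\[
\|\nu_S-\alpha\|\le\liminf_{\eps\to0}\int\big((1-\theta(u^\eps))|\sigma^\eps|+\theta(u^\eps)|\alpha^\eps|\big).
\]
We add these inequalities and use (\ref{ch}) and (\ref{lev2}):
\[
\|YS(u)-\dv(S'(u)F)-\alpha\|\le\|\sigma\|+2\omega_\alpha(c_k).
\]
Since $A(0)=0$, we obtain (\ref{tr}) as $h\to0$.
\end{proof}

The next lemma replaces the Sobolev inequality. The use of the constant coefficient Kolmogorov kernel for this purpose comes from \cite{PaPo}. Here it is essential that the two scales $\tau$ and $r$ are independent.

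\begin{lemma}\label{split}
Let $w\in X$ satisfy $Yw=\dv F+\nu$, with $F\in L^{p'}(Z)$ and $\nu\in\Mb$. For any $\tau,r>0$ one can write $w=w_0+w_1+w_2+w_3$, where
\begin{gather*}
\|w_0\|_\infty\le C_0r^{-N}\tau^{-D}\|w\|_{L^\infty(\R;L^1)},\\
\|w_1\|_p\le Cr\|\nabla w\|_p,\qquad\|w_2\|_{p'}\le C\frac\tau r\|F\|_{p'},\qquad\|w_3\|_1\le C\tau\|\nu\|.
\end{gather*}
On each ball, $w_0$ has a Lipschitz bound depending only on the ball, $\tau$, $r$ and $\|w\|_{L^\infty(\R;L^1)}$.
\end{lemma}

\begin{proof}
After composing with $\delta_{\tau,r}$, we can suppose that $\tau=r=1$. The semigroup of $Y-\Delta$ is
\[
P_hf(x)=\int_{\R^N}\Gamma_h(x-e^{hB}y)f(y)\,dy,
\]
where $\Gamma_h$ is a Gaussian density, nondegenerate by the rank condition \cite{LP}. Each $P_h$ is a contraction on $L^q(\R^N)$. Moreover
\[
\|P_h\dv G\|_{L^q(\R^N)}\le Ch^{-1/2}\|G\|_{L^q(\R^N)}.
\]
This is Young's inequality for $h=1$, and it follows for all $h$ by means of $\delta_{h,\sqrt h}$.

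Let $\eta\in C_c^\infty(1,2)$ be a probability density, and $\bar\eta(h)=\int_h^\infty\eta$. The function $w^\eps$ solves
\[
(Y-\Delta)w^\eps=\dv(F^\eps-\nabla w^\eps)+\nu^\eps,
\]
and all the mollified functions are bounded, with their derivatives, on bounded time intervals. We write Duhamel's formula between $t-h$ and $t$, and average against $\eta(h)$:
\[
w^\eps(t)=\int_1^2\eta(h)P_hw^\eps(t-h)\,dh+\int_0^2\bar\eta(h)P_h\big(-\dv\nabla w^\eps+\dv F^\eps+\nu^\eps\big)(t-h)\,dh .
\]
The four terms satisfy the stated bounds. Indeed $h^{-1/2}$ is integrable on $(0,2)$, and the kernel of the first term is bounded, with derivatives in $(t,x)$ which are bounded for $x$ in bounded sets. As $\eps\to0$, the first three terms converge in $L^1_{loc}(Z)$. Hence so does the fourth, and the bounds persist.
\end{proof}

\begin{proposition}\label{est}
Let $p>1$. Let $u\in X$ with $\|\cP u\|\le M$, or let $u$ be a renormalized solution with $\|\mu\|\le M$. Then (\ref{basic}) holds, and for every $k>0$,
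\begin{equation}\label{marc}
|\{|u|>k\}|\le CM^{1+\frac p{N+pD}}k^{-p_c},\qquad|\{|\nabla u|>k\}|\le CM^{1+\frac1{N+2D+1}}k^{-m_c}.
\end{equation}
\end{proposition}

\begin{proof}
For a renormalized solution, $\limsup_{m\to\infty}\|\cP T_m(u)\|\le\|\mu_0\|+\|\mu_s\|=\|\mu\|$. So it suffices to treat $u\in X$.

We apply Lemma \ref{split} to $w=T_k(u)/k$, with $F=A(\nabla T_k(u))/k$ and $\|\nu\|\le M/k$. We choose $\tau,r$ such that
\[
\tau=r^pk^{2-p},\qquad r^N\tau^D=2C_0M/k .
\]
Then $|w_0|\le1/2$. On $\{|u|>k\}$, one of $|w_1|,|w_2|,|w_3|$ is therefore at least $1/6$. By (\ref{basic}),
\[
|\{|u|>k\}|\le CM\Big(r^pk^{1-p}+\Big(\frac\tau r\Big)^{p'}k^{1-p'}+\frac\tau k\Big)=3CM\frac\tau k .
\]
Since $\tau=CM^{p/(N+pD)}k^{1-p_c}$, the first estimate follows. For the second one, we minimize over $h>0$ in
\begin{equation}\label{opt}
|\{|\nabla u|>k\}|\le|\{|u|>h\}|+CMhk^{-p}.
\end{equation}
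\end{proof}

\begin{proposition}\label{cpt}
Let $p>1$, and $u_n\in X$ with $\|\cP u_n\|\le M$. Up to a subsequence, $u_n\to u$ and $\nabla u_n\to\nabla u$ a.e., where $u$ is finite a.e. For every $k$, we have $T_k(u)\in X$, and $\cP T_k(u_n)\to\cP T_k(u)$ vaguely. Under (\ref{range}), we also have $u_n\to u$ and $A(\nabla u_n)\to A(\nabla u)$ in $L^1_{loc}(Z)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{split} to $T_k(u_n)$ with $\tau=r^2$. The last three terms tend to $0$ in measure as $r\to0$, uniformly in $n$. For fixed $r$, the first term is compact for local uniform convergence. Together with (\ref{marc}), this gives a subsequence which converges a.e.\ to a finite function $u$.

For the gradients we argue as in \cite{B6}. Given $L>\delta>0$, let $\gamma(z)$ be the minimum of the left side of (\ref{c2}) over $|\xi|,|\eta|\le L$, $|\xi-\eta|\ge\delta$. It is positive a.e. Let
\[
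G=\{|u_n-u_j|<h,\ |\nabla u_n|\le L,\ |\nabla u_j|\le L,\ |\nabla u_n-\nabla u_j|\ge\delta\}.
\]
By (\ref{kato}), $\int_G\gamma\le2Mh$. So, for a compact set $K$, the measure of $G\cap K$ tends to $0$ with $h$, uniformly in $n,j$. We take $L$ large using (\ref{marc}), then $h$ small, then $n,j$ large. It follows that $\{\nabla u_n\}$ is a Cauchy sequence in measure on $K$.

By (\ref{basic}), $T_k(u)\in X$, the limit of $\nabla u_n$ is $\nabla u$, and $A(\nabla T_k(u_n))$ converges weakly in $L^{p'}(Z)$ to $A(\nabla T_k(u))$. Hence $\cP T_k(u_n)\to\cP T_k(u)$ as distributions. The convergence is vague, since the norms are at most $M$. The last assertion follows from (\ref{marc}) and Vitali's theorem.
\end{proof}

\begin{remark}\label{class}
Let $u$ be a renormalized solution with $\mu_0=g\in L^1(Z)$. Let $S\in C^2(\R)$, with $S(0)=0$ and $S'$ compactly supported. Then the usual renormalized equation holds:
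\[
YS(u)-\dv(S'(u)A(\nabla u))+S''(u)A(\nabla u)\cdot\nabla u=S'(u)g .
\]
Indeed, apply (\ref{ch}) to $T_m(u)$ with $m$ large. The difference $\nu$ of the two sides satisfies $|\nu|\le\|S'\|_\infty|\lambda_m|$, hence $|\nu|\le\|S'\|_\infty|\mu_s|$. Let $\psi_j$ be given by Lemma \ref{cap}(iii) for $\mu_s$, and let $\chi\in\cD$. By Lemma \ref{cap}(i) and (\ref{pair}), $\int\chi\,d\nu=\lim_j\int\chi\psi_j\,d\nu=0$.
\end{remark}

\section{The stability theorem}\label{s3}

For the strong convergence, we estimate the energy separately near the singular set and far from it, as in \cite{DMOP,Pe,BN}. In place of the Landes approximation used in \cite{Pe,BN}, we compare $u_n$ with $J_{\eps_n}T_m(u)$. The diffuse part $J_{\eps_n}\mu_0$ then cancels, so no decomposition of $\mu_0$ is needed.\medskip

\begin{proof}[Scheme of the proof of Theorem \ref{sta}]
\textit{Reduction to bounded solutions.} Since $\alpha_n$ is diffuse, we have $(\mu_n)_0=\alpha_n+(\sigma_n)_0$ and $(\mu_n)_s=(\sigma_n)_s$. Thus
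\[
\cP T_k(u_n)=\alpha_n+\sigma_{n,k},\qquad\sigma_{n,k}=(\sigma_n)_0+\big(\cP T_k(u_n)-(\mu_n)_0\big).
\]
By (\ref{ren}), $\sigma_{n,k}\to\sigma_n$ vaguely as $k\to\infty$, and $\limsup_k\|\sigma_{n,k}\|\le\|\sigma_n\|$. We choose $k_n\to\infty$ so fast that $\sigma_{n,k_n}\to\mu_s$ strictly and $\sum_n|\{|u_n|\ge k_n\}|<\infty$. It is enough to prove the theorem for $T_{k_n}(u_n)$. So we assume from now on that
\[
u_n\in X,\qquad\cP u_n=\alpha_n+\sigma_n,\qquad\|\cP u_n\|\le M,
\]
and we set $\omega=\sup_n\omega_{\alpha_n}$ and $A_n=A(\nabla u_n)$.\smallskip

\textit{Proof of (i).} Let $u$ be given by Proposition \ref{cpt}. Passing to the limit in (\ref{tr}), we get
\[
\|\cP T_k(u)-\mu_0\|\le\|\mu_s\|+2\omega(c_k).
\]
If $\mu_s=0$, this is (\ref{ren}). Under (\ref{range}), $u$ and $A(\nabla u)$ are locally integrable, and $Yu-\dv A(\nabla u)=\mu$. Then $\cP T_k(u)\to\mu$ as distributions when $k\to\infty$, and (\ref{ren}) follows again.\smallskip

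\textit{Proof of (ii).} Fix $k>0$ and $\chi\in\cD$. For $m,K>0$ set
\[
v_{n,m}=J_{\eps_n}T_m(u),\qquad\varphi_{n,m}=H(v_{n,m}/K).
\]
We use two estimates, proved below. The first one concerns \textit{sets of small capacity}:
\begin{equation}\label{near}
\lim_{s\to0}\ \limsup_{n\to\infty}\ \sup_{\varphi\in\cD,\ [\varphi]\le s}\int\chi\varphi|\nabla T_k(u_n)|^p=0 .
\end{equation}
The second one is used \textit{away from the singular set}. For any $\xi\in\cD$,
\begin{equation}\label{far}
\limsup_{m\to\infty}\limsup_{n\to\infty}\int\xi(1-\varphi_{n,m})|\nabla T_k(u_n)|^p\le\int\xi|\nabla T_k(u)|^p+C_{k,K}\int\xi\,d|\mu_s|,
\end{equation}
where $C_{k,K}$ does not depend on $\xi$.

Let $\delta>0$. Choose $s$ so that the upper limit in (\ref{near}) is at most $\delta$, and then $K$ so that $c_K\le s$. Since $\|\cP T_m(u)\|\le M$, estimate (\ref{lev}) applies to $T_m(u)$. Thus, for small $\eps>0$, the function $H(J_\eps T_m(u)/K)$ agrees on the support of $\chi$ with some $\varphi\in\cD$ such that $[\varphi]\le s$. For every $m$ we obtain
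\[
\limsup_{n\to\infty}\int\chi\varphi_{n,m}|\nabla T_k(u_n)|^p\le\delta .
\]
When $\eps_n=0$, this is seen by letting $\eps\to0$ with $n$ fixed.

By Lemma \ref{cap}(iii), there is $\psi\in\cD$ with $[\psi]\le s$ and $C_{K,k}\int(1-\psi)\,d|\mu_s|\le\delta$, where $C_{K,k}=C_{k,K}$ is the constant in (\ref{far}). We have
\[
1\le\psi+\varphi_{n,m}+(1-\psi)(1-\varphi_{n,m}).
\]
Taking $\xi=\chi(1-\psi)$ in (\ref{far}), we find
\[
\limsup_{n\to\infty}\int\chi|\nabla T_k(u_n)|^p\le\int\chi|\nabla T_k(u)|^p+3\delta .
\]
Here $\delta$ and $\chi$ are arbitrary, and $\nabla T_k(u_n)\to\nabla T_k(u)$ a.e. Hence the convergence is strong in $L^p_{loc}(Z)$.
\end{proof}

We begin with the sets of small capacity.

\begin{lemma}
The sequence $\{u_n\}$ satisfies (\ref{near}).
\end{lemma}

\begin{proof}
Let $\delta>0$. The measures $\mu_s^+$ and $\mu_s^-$ are mutually singular. So we can write $\chi=\chi_1+\chi_2$, with $\chi_1,\chi_2\in\cD$ and
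\[
\int\chi_1\,d\mu_s^-\le\delta,\qquad\int\chi_2\,d\mu_s^+\le\delta .
\]
We treat $\chi_1$. The argument for $\chi_2$ is the same after changing the sign of $u_n$.

\textit{Step 1. Energy at large negative levels.} Let $S$ be convex, with $S=0$ on $[-\ell/2,\infty)$, $-1\le S'\le0$, and $S''\ge1/(4\ell)$ on $[-2\ell,-\ell]$. We test (\ref{ch}) for $u_n$ with $\chi_1$, and use (\ref{lev2}):
\begin{align*}
\frac1{4\ell}\int_{\{-2\ell\le u_n\le-\ell\}}\chi_1A_n\cdot\nabla u_n
&\le\int_{\{|u_n|\ge\ell/2\}}\big(|u_n||Y\chi_1|+|A_n||\nabla\chi_1|\big)\\
&\quad+\omega(c_{\ell/2})+\int\chi_1\,d\sigma_n^- .
\end{align*}
By (\ref{marc}) and (\ref{range}), the first term on the right tends to $0$ as $\ell\to\infty$, uniformly in $n$. Since $\sigma_n^-\to\mu_s^-$ narrowly, we can fix $\ell>k+1$ such that
\begin{equation}\label{low}
\limsup_{n\to\infty}\frac1\ell\int_{\{-2\ell\le u_n\le-\ell\}}\chi_1A_n\cdot\nabla u_n\le8\delta .
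\end{equation}

\textit{Step 2. Energy between $-k$ and $k$.} Now take $S$ with $S(0)=0$, $0\le S'\le1$, and $S'$ supported in $[-2\ell,k+1]$, such that
\[
S''\le\frac2\ell\ \text{ on }[-2\ell,-\ell],\qquad S''\le0\ \text{ on }[-\ell,\infty),\qquad S''\le-\frac1{2k+2}\ \text{ on }[-k,k].
\]
Let $\varphi\in\cD$ with $[\varphi]\le s$. We test (\ref{ch}) for $u_n$ with $\chi_1\varphi$:
\[
-\int\chi_1\varphi S''(u_n)A_n\cdot\nabla u_n=-\int S(u_n)Y(\chi_1\varphi)+\int S'(u_n)A_n\cdot\nabla(\chi_1\varphi)-\int\chi_1\varphi\,d\nu_S .
\]
By (\ref{pair}) and (\ref{basic}), the first two terms on the right are bounded by $C_\ell[\chi_1\varphi]$, with $C_\ell$ independent of $n$. Also $-\nu_S\le|\alpha_n|+\sigma_n^-$. Therefore
\begin{align*}
\frac{\Lambda_1}{2k+2}\int\chi_1\varphi|\nabla T_k(u_n)|^p&\le C_\ell[\chi_1\varphi]+\omega(s)+\int\chi_1\,d\sigma_n^-\\
&\quad+\frac2\ell\int_{\{-2\ell\le u_n\le-\ell\}}\chi_1A_n\cdot\nabla u_n .
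\end{align*}
We take the supremum over $\varphi$, let $n\to\infty$, and then $s\to0$. By Lemma \ref{cap}(i) and (\ref{low}), the upper limit of the right side is at most $17\delta$. Adding the estimate for $\chi_2$ and letting $\delta\to0$, we get (\ref{near}).
\end{proof}

It remains to prove the second estimate.

\begin{lemma}
The sequence $\{u_n\}$ satisfies (\ref{far}).
\end{lemma}

\begin{proof}
Fix $m$, and set $w_n=u_n-v_{n,m}$ and $F_n=J_{\eps_n}A(\nabla T_m(u))$. Since $J_{\eps_n}$ commutes with $Y$ and $\dv$,
\[
Yw_n=\dv(A_n-F_n)+g_n+\sigma_n-J_{\eps_n}\lambda_m .
\]
Let $S(s)=\sqrt{1+s^2}-1$, so that $|S'|\le1$ and $0<S''\le1$. Set
\[
I_n=S''(w_n)(A_n-F_n)\cdot\nabla w_n .
\]
Testing (\ref{ch}) for $w_n$ with $\xi$, we get
\begin{align*}
\int\xi I_n&\le\int S(w_n)Y\xi-\int S'(w_n)(A_n-F_n)\cdot\nabla\xi+\int\xi S'(w_n)g_n\\
&\quad+\int\xi\,d|\sigma_n|+\int\xi\,d\big(J_{\eps_n}|\lambda_m|\big).
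\end{align*}
By Proposition \ref{cpt}, $w_n\to u-T_m(u)$ and $A_n-F_n\to\mathbf 1_{\{|u|>m\}}A(\nabla u)$ in $L^1_{loc}(Z)$. The term with $g_n$ tends to $0$, because $g_n\to0$ weakly in $L^1(Z)$, while $\xi S'(w_n)$ is bounded and converges in measure. Hence
\[
\limsup_{n\to\infty}\int\xi I_n\le\int_{\{|u|>m\}}\big(|u||Y\xi|+|A(\nabla u)||\nabla\xi|\big)+\int\xi\,d|\mu_s|+\int\xi\,d|\lambda_m| .
\]
Part (i) of the theorem is already proved, so $|\lambda_m|\to|\mu_s|$ narrowly. Thus
\begin{equation}\label{In}
\limsup_{m\to\infty}\limsup_{n\to\infty}\int\xi I_n\le2\int\xi\,d|\mu_s| .
\end{equation}

By (\ref{c1}) and Young's inequality,
\[
I_n\ge\frac{\Lambda_1}2S''(w_n)|\nabla u_n|^p-R_n,\qquad R_n=C\big(|\nabla v_{n,m}|^p+|F_n|^{p'}\big),
\]
and $\{R_n\}$ converges in $L^1(Z)$. Where $|u_n|\le k$ and $\varphi_{n,m}<1$, we have $|w_n|\le k+K$. With $c=\Lambda_1S''(k+K)/2$, it follows that
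\[
I_n+R_n-c(1-\varphi_{n,m})|\nabla T_k(u_n)|^p\ge0 .
\]
Each term converges locally in measure, and the limit of $I_n$ is nonnegative by (\ref{c2}). Fatou's lemma gives
\[
c\limsup_{n\to\infty}\int\xi(1-\varphi_{n,m})|\nabla T_k(u_n)|^p\le c\int\xi|\nabla T_k(u)|^p+\limsup_{n\to\infty}\int\xi I_n .
\]
With (\ref{In}), this is (\ref{far}) with $C_{k,K}=2/c$. The proof of Theorem \ref{sta} is complete.
\end{proof}

\section{Smooth approximations, existence and uniqueness}\label{s4}

We first solve the problem for smooth data.

\begin{lemma}\label{smooth}
Let $p>1$, and let $g\in C_c^\infty(Z)$ vanish for $t<0$. There is $u\in X$ such that $\cP u=g$ and $\|u\|_\infty\le\int_\R\|g(t)\|_{L^\infty}dt$.
\end{lemma}

\begin{proof}
Consider the reflexive space $E=\{w\in L^2(Z)\cap L^p(Z):\nabla w\in L^p(Z)\}$. Multiplying by $\zeta_R$ and applying $J_\eps$, we see that $C_c^\infty(Z)$ is dense in $E$. In the same way it is dense in $\{w\in E:Yw\in E'\}$ for the graph norm. With this domain, $Y$ is therefore skew-adjoint from $E$ to $E'$, hence maximal monotone.

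The sum of such an operator and of a bounded, hemicontinuous, coercive monotone operator is surjective \cite[Chapter 3, Theorem 1.1]{Li}. Set $\beta(s)=s+|s|^{p-2}s$. For every $n$ we obtain $u_n\in E$ such that
\[
Yu_n-\dv A(\nabla u_n)+n^{-1}\beta(u_n)=g .
\]

Let $S$ be convex, with $S''$ bounded and $S(0)=S'(0)=0$. By the same density, the integrable function $t\mapsto\int_{\R^N}S(u_n(t))$ satisfies
\[
\frac d{dt}\int_{\R^N}S(u_n)\le\int_{\R^N}\big(g-n^{-1}\beta(u_n)\big)S'(u_n).
\]
Letting $S$ tend to $|\cdot|$, we find that $u_n=0$ for $t<0$, and that $\|u_n\|_{L^\infty(\R;L^1)}$ and $n^{-1}\|\beta(u_n)\|_1$ are at most $\|g\|_1$.

Next let $\ell(t)=\int_{-\infty}^t\|g(s)\|_{L^\infty}ds$. Take $S$ as above, vanishing exactly on $(-\infty,0]$, with $S'(s)\le s^2$. The same computation shows that $t\mapsto\int_{\R^N}S(\pm u_n-\ell)$ is nonincreasing. Hence $|u_n|\le\ell$.

Thus $u_n\in X$, $\|\cP u_n\|\le2\|g\|_1$, and $\cP u_n\to g$ uniformly. We conclude by Proposition \ref{cpt}, applied with $k>\sup\ell$.
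\end{proof}

\begin{proof}[Proof of Corollary \ref{ex}]
Let $\mu_n=\zeta_{R_n}J_{1/n}\mu$, with $R_n$ so large that $\|\mu_n-J_{1/n}\mu\|\le1/n$. Lemma \ref{smooth} gives $u_n\in X$ with $\cP u_n=\mu_n$. This is a renormalized solution, since $u_n$ is bounded and $\mu_n$ is diffuse.

The sequence $\alpha_n=J_{1/n}\mu_0$ is equidiffuse, by (\ref{inv}) and Lemma \ref{cap}(ii). The measures $\sigma_n=\mu_n-\alpha_n$ converge strictly to $\mu_s$. So Theorem \ref{sta} gives a renormalized solution with datum $\mu$.

Any renormalized solution satisfies (\ref{marc}). Under (\ref{range}), $u$ and $A(\nabla u)$ are thus locally integrable. Letting $k\to\infty$ in (\ref{ren}), we obtain the equation in the sense of distributions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uni}]
(i) When $\mu_s=0$, the construction above works for every $p>1$. We apply (\ref{kato}) to $T_k(u)-T_k(\tilde u)$. Since $\cP T_k(u)\to\mu$ and $\cP T_k(\tilde u)\to\tilde\mu$ in norm, we get (\ref{contr}), and hence uniqueness.

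(ii) We argue by duality, using the following theorem (\cite{GIMV} in the kinetic case, \cite{AR} in general). Let $\mathbf a$ be a symmetric, measurable, bounded and uniformly elliptic matrix, and let $\psi$ be bounded. Then any bounded solution of $\pm Y\phi-\dv(\mathbf a\nabla\phi)=\psi$ with $\nabla\phi\in L^2_{loc}$ is locally H\"older continuous. The estimates depend on $\mathbf a,\phi,\psi$ only through the ellipticity constants, $\|\phi\|_\infty$ and $\|\psi\|_\infty$.

Let $u,\tilde u$ be two solutions with datum $\mu$. Set
\[
w_k=T_k(u)-T_k(\tilde u),\qquad\xi=\nabla w_k,\qquad\eta=A(\nabla T_k(u))-A(\nabla T_k(\tilde u)).
\]
Define $\mathbf a_k=I$ where $\xi=0$, and elsewhere
\[
\mathbf a_k=I-\frac{\xi\otimes\xi}{|\xi|^2}+\frac{\eta\otimes\eta}{\eta\cdot\xi}.
\]
Since $\eta\cdot\xi\ge c|\xi|^2$ and $|\eta|\le C|\xi|$, this symmetric matrix is bounded and elliptic, uniformly in $k$. It satisfies $\mathbf a_k\xi=\eta$. Hence
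\[
Yw_k-\dv(\mathbf a_k\nabla w_k)=\nu_k:=\cP T_k(u)-\cP T_k(\tilde u).
\]
By (\ref{ren}), the sequence $\{\nu_k\}_{k\in\mathbb N}$ is bounded and tight, and tends vaguely to $0$.

Let $\psi\in C_c^\infty(Z)$. Reversing time in Lemma \ref{smooth}, which changes $B$ into $-B$, we solve
\[
-Y\phi_k-\dv(\mathbf a_k\nabla\phi_k)=\psi,\qquad\phi_k=0\text{ for large }t.
\]
The functions $\phi_k$ are uniformly bounded and locally equicontinuous. We test the equation of $w_k$ with $\zeta_RJ_\eps\phi_k$, and use the mollified equation of $\phi_k$. Letting $\eps\to0$ and then $R\to\infty$, we get
\[
\int w_k\psi=\int\phi_k\,d\nu_k .
\]
The right side tends to $0$, by tightness and Ascoli's theorem. So $u=\tilde u$.
\end{proof}

\section{The case of a Dirac mass}\label{s5}

Note that $\delta_0$ is singular. Indeed, $\varphi=\zeta\circ\delta_{\tau,1}^{-1}$ satisfies $\|\nabla\varphi\|_p^p=C\tau^{D+1}$ and $\|Y\varphi\|_1=C\tau^D$, and both tend to $0$ with $\tau$.\medskip

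\begin{proof}[Proof of Theorem \ref{dirac}]
Let $u$ be a renormalized solution with $|\nabla u|^{p-1}\in L^1_{loc}(Z)$. By (\ref{basic}) and (\ref{ren}), it is a distributional solution. We test the equation with $\zeta\circ\delta_{\tau,r}^{-1}$, whose support $G$ has measure $Cr^N\tau^{D+1}$:
\begin{equation}\label{atom}
1\le\frac C\tau\int_G|u|+\frac Cr\int_G|\nabla u|^{p-1}.
\end{equation}

(i) Let $p\ge2+1/D$. The exponent $p_c$ increases with $p$, so $p_c\ge1+1/D$. When $|G|\le1$, (\ref{marc}) gives $\int_G|u|\le C|G|^{1/(D+1)}$. The first term in (\ref{atom}) is then at most $Cr^{N/(D+1)}$. We fix $r$ so that this bound is less than $1/2$. As $\tau\to0$ the second term tends to $0$, a contradiction.

Let $p\le2N/(N+1)$, and let $u$ be any renormalized solution. By (\ref{basic}), $|\{|u|>h\}\cap Z_T|\le T/h$. Using (\ref{opt}) on $Z_T$, we get $|\nabla u|\in L^{p/2,\infty}(Z_T)$. Since $p/2>p-1$, the function $|\nabla u|^{p-1}$ is locally integrable, and (\ref{atom}) holds. For $\tau\le1$ and $|G|\le1$ we have
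\[
\int_G|\nabla u|^{p-1}\le C|G|^{(2-p)/p}\le C|G|^{1/N}.
\]
The second term in (\ref{atom}) is then at most $C\tau^{(D+1)/N}$. We fix $\tau$ small and let $r\to0$, which gives a contradiction.\smallskip

(ii) Set $e_1=1-1/p_c$ and $e_2=1-(p-1)/m_c$. Both are positive, and (\ref{crit}) gives $(D+1)e_1+Ne_2=1$. For $\lambda,s>0$, take $\tau=\lambda^{-N}s^{e_1}$ and $r=\lambda^{D+1}s^{e_2}$. Then $|G|=Cs$, and (\ref{atom}) reads
\[
1\le C\lambda^N\,|G|^{-e_1}\int_G|u|+C\lambda^{-D-1}\,|G|^{-e_2}\int_G|\nabla u|^{p-1}.
\]
By (\ref{marc}), the two normalized integrals are bounded, independently of $\lambda$ and $s$. If $u\in L^{p_c}_{loc}(Z)$, the first one tends to $0$ with $s$, which is impossible for large $\lambda$. If $|\nabla u|\in L^{m_c}_{loc}(Z)$, the second one tends to $0$, which is impossible for small $\lambda$.\smallskip

(iii) We approximate $\delta_0$ by integrable self-similar sources. For small $\eps>0$, define $a_\eps,b_\eps$ by
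\[
(p-2)a_\eps+pb_\eps=1,\qquad Nb_\eps+D-a_\eps=\eps .
\]
As $\eps\to0$ they converge to $a$ and $b$, and $b>0$ by (\ref{range}). Let $\rho\in C_c^\infty(\R^N)$ be a probability density, and
\[
g_\eps(t,x)=\eps\,t^{-a_\eps-1}\rho\Big(\frac{x^0}{t^{b_\eps}},\dots,\frac{x^\kappa}{t^{\kappa+b_\eps}}\Big)\mathbf 1_{(0,1/\eps)}(t).
\]
Then $\int_{Z_t}g_\eps=t^\eps$ for $0<t\le1/\eps$. It follows that $g_\eps\to\delta_0$ strictly. Let $u_\eps\ge0$ be the solution with datum $g_\eps$, given by Proposition \ref{uni}(i).

Let $\tau>0$. By the first relation between $a_\eps$ and $b_\eps$, the function $\tau^{a_\eps}u_\eps\circ\delta_{\tau,\tau^{b_\eps}}$ is the renormalized solution with datum $\tau^{a_\eps+1}g_\eps\circ\delta_{\tau,\tau^{b_\eps}}$. This datum equals $g_\eps$ for $t<\eps^{-1}\min\{1,1/\tau\}$. By (\ref{contr}), the two solutions agree for those times.

By Theorem \ref{sta} and (\ref{marc}), a subsequence of $u_\eps$ converges in $L^1_{loc}(Z)$ to a renormalized solution $u\ge0$ with datum $\delta_0$. In the limit, $u=\tau^au\circ\delta_{\tau,\tau^b}$ for every $\tau>0$. So $u$ has the stated form, and $U\in L^1(\R^N)$ by (\ref{basic}). Finally, since $b>0$ and $a=Nb+D$, the function $u(t)$ concentrates at $x=0$ with mass $\int U$ as $t\to0$. The distributional equation then gives $\int U=1$.
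\end{proof}

\end{document}
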